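\documentclass[11pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\{0,1\}}
\newcommand{\SUM}{\mathit{SUM}}

\begin{document}

\title{Quadratic gap, up to logarithmic factors, between partition complexity and query/communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We sharpen three separations between partitions and algorithms:
\begin{itemize}
\item
We construct Boolean functions $f$ with $D(f)=\Omega\big((D^{sc}(f))^2/\log^2 D^{sc}(f)\big)$, where $D$ is deterministic query complexity and $D^{sc}$ is subcube partition complexity.
\item
Lifting them gives two-party problems $H$ with $D^{cc}(H)=\Omega\big(\log^2\chi(H)/(\log\log\chi(H))^3\big)$, where $D^{cc}$ is deterministic communication complexity and $\chi$ is the partition number.
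\item
We construct Boolean functions $h$ with quantum query complexity $Q(h)\geq (D^{sc}(h))^{2-o(1)}$.
\end{itemize}
In each case the general upper bound is quadratic. The previous separations, due to Ambainis, Kokainis and Kothari, had exponent $2-o(1)$ with a superpolylogarithmic loss in the first two cases, and exponent $1.5-o(1)$ in the third.
\end{abstract}

\section{Introduction}

A deterministic algorithm sorts its inputs according to the transcripts that they produce. The result is a partition into simple sets, with the output constant on each set. Hence, a function that has no simple partition has no efficient algorithm.

For communication protocols, the sets are rectangles. If $\chi(f)$ is the least number of monochromatic rectangles that partition the domain of $f$, then $\log\chi(f)\leq D^{cc}(f)$ \cite{Yao79}. For decision trees, the sets are subcubes. The {\em subcube partition complexity} $D^{sc}(f)$ \cite{FKW,KRS} measures how many variables the subcubes of a monochromatic partition have to fix, and $D^{sc}(f)\leq D(f)$.

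Conversely, a partition can be turned into an algorithm at a quadratic cost:
\begin{equation}\label{eq:upper}
D^{cc}(f)=O(\log^2\chi(f)), \qquad Q(f)\leq D(f)\leq (D^{sc}(f))^2
\end{equation}
(see \cite{AUY83} and \cite{BW}, respectively). How much of this cost is necessary?

The first polynomial gap between $D$ and $D^{sc}$ is due to Savick\'y \cite{Sav02}. G\"o\"os, Pitassi and Watson \cite{GPW} reached the exponent $1.5$ and proved a lifting theorem that carries such gaps over to communication. Ambainis and Kokainis \cite{AK} and Kothari \cite{Kot} (see also their joint paper \cite{AKK}) then obtained the exponent $2-o(1)$ in both models. The same exponent holds for randomized queries \cite{Kot,AKK} and for randomized communication \cite{Anshu}. For quantum queries, the exponent obtained in \cite{Kot,AKK} is $1.5-o(1)$.

To our knowledge, these are the best separations known, and the $o(1)$ term hides a large factor. The construction of \cite{AK} has $m$ rounds, each using gates of fan-in $n$, and produces a partition of complexity about $n^m$. Its bounds lose a factor of $n$ once and at least a constant factor in every round. For any choice of $n$ and $m$, they fall short of $(D^{sc})^2$ by a factor of $2^{\Omega(\sqrt{\log D^{sc}})}$.

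Sharper results are known if only $f^{-1}(1)$ has to be partitioned. In that setting, quadratic gaps were shown up to logarithmic factors in \cite{GPW,BBGJK} and, recently, up to a constant factor by Pabbaraju \cite{Pab}. Those results do not give a small partition of $f^{-1}(0)$. Indeed, for the functions of \cite{BBGJK,Pab}, even ordinary 0-certificates are quadratically long.

We reduce the loss in the two-sided setting to a squared logarithm, by constructing $f$ with
\[ D(f)=\Omega\left(\frac{(D^{sc}(f))^2}{\log^2 D^{sc}(f)}\right). \]
By lifting, the bound of Aho, Ullman and Yannakakis in (\ref{eq:upper}) is tight up to a factor of $O((\log\log\chi)^3)$. We also raise the quantum exponent from $1.5-o(1)$ to $2-o(1)$, which is optimal by (\ref{eq:upper}).

We use two earlier ideas. One is to make certificates unambiguous by pointers to zeros \cite{GPW}. The other is to store such pointers in a {\em cheat sheet} whose address is hard to compute, as proposed by Aaronson, Ben-David and Kothari \cite{ABK}. In \cite{AK,Kot}, the sheets of one round certify the function built in the previous round, including its sheets, and so the overheads multiply. Our sheets certify only a plain AND-OR formula that underlies the whole construction. They never refer to other sheets, and their overheads add up. This allows us to use gates of fan-in 2 and logarithmically many levels.

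For the quantum separation, we keep the recursion of \cite{Kot,AKK}. Its weak point is an AND gate, which Grover search evaluates quickly. We let each cheat sheet carry an extra bit. The AND gate can then be replaced by a gate that is hard for quantum algorithms and is equally cheap to partition.

\section{Preliminaries}

Logarithms are to base 2, $[n]=\{1,\ldots,n\}$, and $\oplus$ is the bitwise XOR. The notation $\tilde O$ suppresses factors polylogarithmic in $n$. All input variables are Boolean, and functions are total unless we say otherwise.

\subsection{Complexity measures for Boolean functions}

We follow the conventions of \cite{BW,AK}. If $f$ has $n$ variables, $f\circ g^n$ is $f$ applied to the outputs of $n$ copies of $g$ on disjoint sets of variables.

\smallskip
{\bf Query complexity.}
$D(f)$ is the least depth of a decision tree for $f$. $Q(f)$ is the least number of queries with which a quantum algorithm computes $f$ with error at most $1/3$ on every input in the domain of $f$.

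{\bf Partial assignments.}
A {\em partial assignment} gives values to some of the variables. The inputs that agree with it form a {\em subcube}. The {\em length} of the assignment, and of the subcube, is the number of fixed variables.

{\bf Certificate complexity.}
A {\em $b$-certificate} of $f$ is a partial assignment that forces $f=b$. $C_b(f)$ is the least $c$ such that $f^{-1}(b)$ is a union of subcubes of length at most $c$, and $C(f)=\max\{C_0(f),C_1(f)\}$.

{\bf Subcube partition complexity.}
$D^{sc}(f)$ is the least $c$ such that both $f^{-1}(0)$ and $f^{-1}(1)$ are {\em disjoint} unions of subcubes of length at most $c$.

\subsection{Technical lemmas}

Suppose that several sets, on disjoint groups of variables, are partitioned into subcubes. Then the products of those subcubes partition the product of the sets, and the lengths add up \cite[Lemma 2]{AK}. We use this without further comment.

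The next lemma says that pointers into dense sets cost only a constant number of bits each, on average. It is a greedy covering argument, of the kind familiar from amortized nondeterministic communication \cite{FKNN}. Density is also what removes the logarithmic factors in \cite{Pab}.

\begin{lemma}\label{lem:code}
Let $m=2^j$ and $M\geq 2$. There is a map from $\BC^{2m+(j+1)\lceil\log M\rceil}$ to $[M]^m$ whose image intersects every product $Z_1\times\cdots\times Z_m$ with $Z_i\subseteq[M]$ and $|Z_i|\geq M/2$ for all $i$.
\end{lemma}

\begin{proof}
In appendix \ref{app:tech}.
\end{proof}

For the quantum separation only, we need four published results. Let $r\geq2$ and $d=\lceil r\log n\rceil$. The function $\SUM_{n,r}:\BC^{nd}\to\BC$ reads its input as $n$ numbers of $d$ bits. It equals 1 if some $r$ of them, in distinct positions, add up to 0 modulo $2^d$.

\begin{theorem}\label{th:tools}
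\leavevmode
\begin{enumerate}
\item[(a)] {\rm \cite{HLS,Rei,LMRSS,Kim}} For total or partial Boolean functions $f$ and $g$, we have $Q(f\circ g^n)=\Theta(Q(f)Q(g))$.
\item[(b)] {\rm \cite[Theorem 1]{BS}} For fixed $r$, we have $Q(\SUM_{n,r})=\Omega(n^{r/(r+1)})$.
\item[(c)] {\rm \cite[Theorem 1.1, with $\delta=3/4$]{LR}} Let $\gamma=\ln(9/8)/8000$. A quantum algorithm that outputs $(h(x^{(1)}),\ldots,h(x^{(t)}))$ with probability at least $(3/4)^{t/2}$ on every input makes at least $\gamma t\,Q(h)$ queries.
\item[(d)] {\rm \cite{BBBV}} Let inputs $z,z'$ differ only in a set $S$ of variables. For a quantum algorithm run on $z$, let $q_i$ be the probability that measuring its $i$th query gives a variable in $S$. Then its final states on $z$ and $z'$ are at Euclidean distance at most $2\sum_i\sqrt{q_i}$.
\end{enumerate}
\end{theorem}

Part (b) is proved in \cite{BS} for any abelian group of size at least $n^r$, with queries that return whole numbers. It therefore also holds for queries that return single bits.

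\subsection{Communication complexity}

For $H:X\times Y\to\BC$, Alice holds $x\in X$ and Bob holds $y\in Y$. $D^{cc}(H)$ is the worst-case number of bits exchanged by the best deterministic protocol for $H(x,y)$. A {\em rectangle} is a set $X'\times Y'$ with $X'\subseteq X$ and $Y'\subseteq Y$. The {\em partition number} $\chi(H)$ is the least size of a partition of $X\times Y$ into rectangles on which $H$ is constant.

\section{Results}

\begin{theorem}\label{th:main}
For every $k\geq1$, there is a Boolean function $f_k$ of $2^{\Theta(k)}$ variables with
\[ D(f_k)\geq 4k^2\,4^k \qquad\text{and}\qquad D^{sc}(f_k)\leq 64k^2\,2^k. \]
In particular,
\[ D(f_k)\geq \frac{(D^{sc}(f_k))^2}{1024\,\log^2 D^{sc}(f_k)}. \]
\end{theorem}

\begin{proof}
We define the function here and prove the two bounds in sections \ref{sec:upper} and \ref{sec:lower}. Throughout, $s=4k$.

Let $T_0$ be a single leaf. Let $T_{j+1}$ be an AND gate over two OR gates, each of which has a {\em left} and a {\em right} child that are copies of $T_j$. Let $T$ be an AND gate over $k$ copies of $T_k$. Thus $T$ has $k4^k$ leaves. Every leaf holds $4s$ variables: $2s$ {\em flags} and $2s$ {\em label bits}.

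We define the {\em cuts} of a node recursively. The only cut of a leaf $v$ is $\{v\}$. A cut of an AND gate is a cut of any one of its children. A cut of an OR gate is the union of a cut of its left child and a cut of its right child. A {\em refutation} of a node is a set of flags, one from each leaf of one of its cuts. The refutation {\em holds} if all these flags are 0. In other words, refutations are the 0-certificates of the formula in which every leaf computes the AND of its flags.

By induction, the root of $T_j$ has $2^{2^j-1}$ cuts, each with $2^j$ leaves. We let every string of length
\[ L_j=3\cdot 2^j+(j+1)\lceil\log 2s\rceil \]
{\em name} a refutation of this root. The first $2^j$ bits select a cut, through a fixed surjection. The other bits select a flag in each leaf of the cut, through the map of Lemma \ref{lem:code} with $M=2s$. This naming has the following property:
\begin{itemize}
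\item[$(*)$] If at least $s$ flags are marked in every leaf of some cut, then some string names a refutation that consists of marked flags only.
\end{itemize}

\begin{definition}\label{def:f}
The variables of $f_k$ are the flags and label bits of all leaves of $T$, together with the following {\em sheets}. Every OR gate $v$ whose children are copies of $T_j$ has one sheet $Y_{v,\lambda}$, consisting of $L_j$ variables, for each $\lambda\in\BC^{2s}$. The content of a sheet names a refutation of the left child of $v$.

On a given input, each node either {\em rejects} or {\em accepts with a label} in $\BC^{2s}$:
\begin{itemize}
\item A leaf accepts if all its flags are 1. Its label is the string of its label bits.
\item An AND gate accepts if all its children accept. Its label is the XOR of their labels.
\item An OR gate $v$ accepts with label $\lambda$ in two cases:
\begin{enumerate}
\item its left child accepts with label $\lambda$;
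\item its left child rejects, its right child accepts with label $\lambda$, and the refutation named by $Y_{v,\lambda}$ holds.
\end{enumerate}
\end{itemize}
In all other cases the node rejects. We set $f_k=1$ if and only if the root of $T$ accepts.
\end{definition}

There are fewer OR gates than leaves, so the number of variables is between $4^k$ and $k4^k(4s+2^{2s}L_k)$. This is $2^{\Theta(k)}$.

A refutation contains no sheet variables. Nevertheless, it rules out acceptance, whatever the sheets contain.

\begin{lemma}\label{lem:sound}
If a node accepts, then none of its refutations holds.
\end{lemma}

\begin{proof}
We use induction on the height. An accepting leaf has no flag equal to 0. A refutation of an accepting AND gate is a refutation of one of its children, and all the children accept. A refutation of an accepting OR gate includes refutations of both children, and at least one child accepts.
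\end{proof}

Hence, in the second case for an OR gate, we need not certify that the left child rejects: it is enough to check the refutation. This is what makes the partition small.

\begin{lemma}\label{lem:upper}
$D^{sc}(f_k)\leq 64k^2\,2^k$.
\end{lemma}

\begin{proof}
In section \ref{sec:upper}.
\end{proof}

The sheets are of little use to a deterministic algorithm, because an adversary can keep the relevant address undecided until the algorithm has worked on every leaf below the gate.

\begin{lemma}\label{lem:lower}
$D(f_k)\geq sk4^k=4k^2\,4^k$.
\end{lemma}

\begin{proof}
In section \ref{sec:lower}.
\end{proof}

The two lemmas give $D(f_k)\geq (D^{sc}(f_k))^2/(1024k^2)$. By (\ref{eq:upper}), $D^{sc}(f_k)\geq\sqrt{D(f_k)}\geq 2^k$. Thus $k\leq\log D^{sc}(f_k)$, which proves the last claim of the theorem.
\end{proof}

{\bf Communication complexity implications.}
As in \cite{AK,Kot}, we pass to communication by composing with a two-party gadget $g:X\times Y\to\BC$. In $f\circ g^N$, Alice receives the first argument of every copy of $g$, and Bob receives the second.

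\begin{theorem}[\cite{GPW}]\label{th:gpw}
For every $N$, there is a gadget $g$ such that every $f:\BC^N\to\BC$ satisfies
\[ D^{cc}(f\circ g^N)=\Theta(D(f)\log N), \qquad \log\chi(f\circ g^N)=O(D^{sc}(f)\log N). \]
\end{theorem}

\begin{corollary}\label{cor:cc}
There is a sequence of functions $H$ with $\chi(H)\to\infty$ and
\[ D^{cc}(H)=\Omega\left(\frac{\log^2\chi(H)}{(\log\log\chi(H))^3}\right). \]
\end{corollary}

\begin{proof}
Take $H=f_k\circ g^N$, where $\log N=\Theta(k)$. Then $D^{cc}(H)=\Omega(k^34^k)$ and $\log\chi(H)=O(k^32^k)$, so $D^{cc}(H)=\Omega(k^{-3}\log^2\chi(H))$. By (\ref{eq:upper}), $\log\chi(H)=\Omega(2^k)$, and so $k=O(\log\log\chi(H))$.
\end{proof}

{\bf Quantum query complexity.}
The functions $f_k$ are built from AND and OR gates, which quantum algorithms can speed up. Our second construction gives up the polylogarithmic precision of Theorem \ref{th:main}, but it is hard even for quantum algorithms.

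\begin{theorem}\label{th:quantum}
There is a sequence of Boolean functions $h$ with $D^{sc}(h)\to\infty$ and $Q(h)\geq (D^{sc}(h))^{2-o(1)}$.
\end{theorem}

\begin{proof}
We modify the cheat-sheet function of \cite{ABK}, so that a correct sheet releases one bit of data.

\begin{definition}\label{def:g}
Let $h:\BC^N\to\BC$ be non-constant, with $N\geq2$. Let $t=O(\log N)$ be the least integer with $(3/4)^{t/2}\leq 1/(144N^2)$. The function $g_h$ takes values in $\{0,1,\bot\}$. Its input consists of $x^{(1)},\ldots,x^{(t)}\in\BC^N$ and one {\em cell} for each $\ell\in\BC^t$. A cell contains a {\em data bit} and $t$ lists of $C(h)$ indices from $[N]$, with repetitions allowed. Each index is written with $\lceil\log N\rceil$ bits, through a fixed surjection.

The {\em address} of the input is $\ell=(h(x^{(1)}),\ldots,h(x^{(t)}))$. Suppose that, for every $i$, the values of $x^{(i)}$ at the indices in the $i$th list of cell $\ell$ form an $\ell_i$-certificate of $h$. Then $g_h$ is the data bit of cell $\ell$. Otherwise, $g_h=\bot$.
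\end{definition}

Let $g_h^*$ be the partial Boolean function obtained by restricting $g_h$ to the inputs with $g_h\neq\bot$.

\begin{lemma}\label{lem:cell}
Let $w=1+tC(h)(\lceil\log N\rceil+1)$. The function $g_h$ has $N^{O(1)}$ variables, and:
\begin{enumerate}
\item each of $g_h^{-1}(0)$ and $g_h^{-1}(1)$ can be partitioned into subcubes of length at most $w$;
\item $g_h^{-1}(\bot)$ can be partitioned into subcubes of length at most $tD^{sc}(h)+w$;
\item $g_h^{-1}(\bot)$ can be covered by subcubes of length at most $2w$;
\item $Q(g_h^*)\geq\gamma Q(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In appendix \ref{app:quantum}.
\end{proof}

Only the value $\bot$ is expensive to certify unambiguously. An outer function that outputs 0 as soon as it sees $\bot$ pays this price once, and it is free to solve a hard problem on the data bits. We take this problem to be $\SUM_{n,r}$ and then rebalance the certificates with a second gate.

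\begin{lemma}\label{lem:round}
Fix $r\geq2$ and let $n$ be sufficiently large. For every non-constant $h:\BC^N\to\BC$ with $N\geq 2$, there is a non-constant Boolean function $h'$ of $(nN)^{O(1)}$ variables such that
\begin{enumerate}
\item $C(h')=O\big(nC(h)\log^4(nN)\big)$;
\item $D^{sc}(h')=O\big((nD^{sc}(h)+n^2C(h))\log^4(nN)\big)$;
\item $Q(h')=\Omega\big(n^{2r/(r+1)}Q(h)\big)$.
\end{enumerate}
The hidden constants depend only on $r$.
\end{lemma}

\begin{proof}
In appendix \ref{app:quantum}.
\end{proof}

Fix $r$. Start with $h_0(x_1,\ldots,x_n)=x_1$ and let $h_{i+1}=h_i'$. By induction on $i\leq r$, the function $h_i$ has $n^{O(1)}$ variables and
\[ C(h_i)=\tilde O(n^i),\qquad D^{sc}(h_i)=\tilde O(n^{i+1}),\qquad Q(h_i)=\Omega(n^{2ir/(r+1)}). \]
Since $2r^2/(r+1)>2r-2=(r+1)\left(2-\frac4{r+1}\right)$, all sufficiently large $n$ satisfy
\[ Q(h_r)\geq (D^{sc}(h_r))^{2-\frac{4}{r+1}}. \]
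Also, $D^{sc}(h_r)\geq\sqrt{Q(h_r)}$ grows with $n$. Choosing a large enough $n$ for each $r$ gives the required sequence.
\end{proof}

\subsection{Proof of Lemma \ref{lem:upper}}\label{sec:upper}

The behaviour of a node $v$ depends only on the variables in its subtree, including the sheets of $v$ if it has any. For $a\leq u$, an {\em $(a,u)$-partition} for $v$ is a partition of all assignments to these variables into subcubes of two kinds:
\begin{itemize}
\item {\em accepting} subcubes, of length at most $a$, on each of which $v$ accepts with a fixed label;
\item {\em rejecting} subcubes, of length at most $u$, on which $v$ rejects.
\end{itemize}

{\bf Leaves.}
Fixing all variables gives a $(4s,4s)$-partition.

{\bf AND gates.}
Suppose that each of the $q$ children has an $(a,u)$-partition. If all children accept, we fix an accepting subcube for each of them. This determines the label of the gate. If the first rejecting child is the $i$th one, we fix accepting subcubes for children $1,\ldots,i-1$ and a rejecting subcube for child $i$. The result is a $(qa,(q-1)a+u)$-partition.

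{\bf OR gates.}
Suppose that the children of $v$ are copies of $T_j$ and have $(a,u)$-partitions. Let $e_j=L_j+2^j$ be the number of variables in one sheet and one refutation. Every input falls into exactly one of the following four cases.
\begin{enumerate}
\item {\em The left child accepts.} We use the accepting subcubes of the left child. Their length is at most $a$.
\item {\em Both children reject.} We use products of rejecting subcubes. Their length is at most $2u$.
\item {\em The left child rejects, the right child accepts, and the selected refutation holds.} We fix an accepting subcube of the right child, which determines a label $\lambda$. We fix the content of $Y_{v,\lambda}$, and we fix the flags of the refutation that it names to 0. By Lemma \ref{lem:sound}, the left child rejects everywhere on the resulting subcube. So this subcube lies entirely within case 3, and $v$ accepts on it with label $\lambda$. Its length is at most $a+e_j$.
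\item {\em The left child rejects, the right child accepts, and the selected refutation does not hold.} We fix a rejecting subcube of the left child, an accepting subcube of the right child with some label $\lambda$, and the content of $Y_{v,\lambda}$. We also fix the flags of the named refutation, to values that are not all 0 and agree with the subcube of the left child. The length is at most $u+a+e_j\leq 2u+e_j$.
\end{enumerate}
In each case, the subcubes lie within that case, and an input from that case determines all the choices uniquely. We obtain an $(a+e_j,2u+e_j)$-partition.

{\bf Adding up the levels.}
By the last two steps, $T_j$ has an $(a_j,u_j)$-partition, where $a_0=u_0=16k$ and
\[ a_{j+1}=2(a_j+e_j),\qquad u_{j+1}=2u_j+a_{j+1}. \]
Here we used $(a_j+e_j)+(2u_j+e_j)\leq 2u_j+a_{j+1}$. Since $\lceil\log 2s\rceil=\lceil\log 8k\rceil\leq 3k$, we have $e_i\leq 4\cdot2^i+3k(i+1)$. For $j\leq k$, this gives
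\[ \frac{a_j}{2^j}=16k+\sum_{i<j}\frac{e_i}{2^i}\leq 16k+4k+3k\sum_{i\geq0}\frac{i+1}{2^i}=32k. \]
Therefore,
\[ \frac{u_k}{2^k}=\sum_{j=0}^k\frac{a_j}{2^j}\leq 32k(k+1). \]
The root of $T$ is an AND gate over $k$ copies of $T_k$. All subcubes in its partition have length at most
\[ (k-1)a_k+u_k\leq \big(32k(k-1)+32k(k+1)\big)2^k=64k^2\,2^k. \]
This proves Lemma \ref{lem:upper}. \qed

\subsection{Proof of Lemma \ref{lem:lower}}\label{sec:lower}

We extend the standard adversary for AND-OR trees. Consider an algorithm that makes fewer than $sk4^k$ queries and, without loss of generality, never repeats a query. Since $2k^2\leq4^k$, we have $sk4^k=4k^24^k\leq 2^{4k+1}$. Hence,
\begin{equation}\label{eq:sheets}
\text{the algorithm queries variables in fewer than $2^{s+1}$ sheets.}
\end{equation}

{\bf The invariant.}
The adversary keeps a partial assignment $\rho$, which is initially empty and is only ever extended. All answers are given according to $\rho$. A leaf is {\em closed} once $s$ of its variables have been queried, and a gate is closed once all its children are closed. The other nodes are {\em open}.

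A node is {\em confirmed} if it accepts, with one and the same label, on all inputs consistent with $\rho$. A node is {\em refuted} if it has a cut in which every leaf has at least $s$ flags fixed to 0 by $\rho$. By Lemma \ref{lem:sound}, a refuted node rejects on all inputs consistent with $\rho$. Both properties persist when $\rho$ is extended.

The adversary maintains two conditions, which hold at the start:
\begin{itemize}
\item[(I1)] Every closed child of an open AND gate is confirmed. Every closed child of an open OR gate is refuted.
\item[(I2)] In open leaves and in the sheets of open gates, $\rho$ fixes only variables that have been queried, and fixes them to 1.
\end{itemize}

{\bf Queries that do not close a leaf.}
If the queried variable is not yet fixed, the adversary fixes it to 1. Both conditions are preserved.

{\bf Queries that close a leaf.}
Suppose that the current query is the $s$th one to a leaf $v_0$. The nodes that it closes form a path $v_0,v_1,\ldots,v_m$, where $v_i$ is the parent of $v_{i-1}$. Just before this query, each $v_i$ was open, and for $i\geq1$ all its children other than $v_{i-1}$ were closed. So (I1) applies to those children. By (I2), at least $s+1$ flags and at least $s+1$ label bits of $v_0$ are still free, and the flags of $v_0$ that are already fixed equal 1.

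We claim that the adversary can make $v_m$ refuted and can also make it confirmed, as it chooses. In both cases, it fixes all free variables of $v_0$ and, apart from them, only sheets of gates on the path.

{\em To refute $v_m$}, it sets all free variables of $v_0$ to 0. Then $v_0$ is refuted. Suppose that $v_{i-1}$ is refuted. If $v_i$ is an AND gate, the same cut shows that $v_i$ is refuted. If $v_i$ is an OR gate, its other child is refuted by (I1), and we take the union of the two cuts. By induction, $v_m$ is refuted.

{\em To confirm $v_m$}, it sets all free flags of $v_0$ to 1. There are at least $2^{s+1}$ ways to complete the label $\lambda_0$ of $v_0$. Given $\lambda_0$, define $\lambda_1,\ldots,\lambda_m$ as follows. If $v_i$ is an OR gate, then $\lambda_i=\lambda_{i-1}$. If $v_i$ is an AND gate, then $\lambda_i$ is the XOR of $\lambda_{i-1}$ and the labels of the other children of $v_i$, which are confirmed by (I1). Thus $\lambda_i=\lambda_0\oplus c_i$, where $c_i$ does not depend on $\lambda_0$.

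Call $\lambda_0$ {\em bad} if, for some OR gate $v_i$ on the path, a variable of the sheet $Y_{v_i,\lambda_i}$ has been queried. A sheet belongs to one gate and has one address, so it makes at most one value of $\lambda_0$ bad. By (\ref{eq:sheets}), some completion $\lambda_0$ is not bad. The adversary fixes this completion. By (I2), the sheets $Y_{v_i,\lambda_i}$ are entirely free.

Now consider each OR gate $v_i$ whose right child is $v_{i-1}$. Its left child is refuted by (I1). By $(*)$, some string names a refutation of the left child whose flags are all fixed to 0 by $\rho$. The adversary writes this string into $Y_{v_i,\lambda_i}$.

By induction on $i$, the node $v_i$ now accepts with label $\lambda_i$ on every input consistent with $\rho$. This is immediate for the leaf, for AND gates, and for OR gates whose left child is $v_{i-1}$. For the remaining OR gates, the left child rejects and the named refutation holds, so the second case of Definition \ref{def:f} applies. This proves the claim.

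If $v_m$ is not the root, its parent is still open. The adversary confirms $v_m$ if the parent is an AND gate, and refutes $v_m$ if the parent is an OR gate. Since $v_m$ is the only newly closed node with an open parent, (I1) is preserved. All newly fixed variables belong to closed nodes, so (I2) is preserved too.

{\bf The end of the game.}
Closing the root takes $s$ queries in each of the $k4^k$ leaves. So the root is still open when the algorithm stops. We continue the game ourselves, querying new variables of open leaves. This touches no sheets, so (\ref{eq:sheets}) remains true. Eventually we make a query that closes the root. By the claim, $\rho$ then has an extension that forces $f_k=0$ and an extension that forces $f_k=1$. Both agree with all the answers given to the algorithm, so the algorithm does not compute $f_k$. This proves Lemma \ref{lem:lower}. \qed

\section{Conclusions}

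The quadratic simulation of a subcube partition by a decision tree cannot be improved by more than a factor of $O(\log^2 D^{sc})$. The corresponding simulation for rectangles cannot be improved by more than a factor of $O((\log\log\chi)^3)$. For subcube partitions, the exponent 2 is necessary even if the simulating algorithm is quantum.

We have not determined whether $D(f)=\Omega((D^{sc}(f))^2)$ is possible. Our two logarithms come from the two sums in section \ref{sec:upper}. An accepting subcube pays for refutations at every OR level, and a rejecting subcube pays for accepting subcubes at every AND level. The third factor in Corollary \ref{cor:cc} comes from the gadget. A constant-size gadget suffices for the one-sided problem \cite{Pab}, and it would be interesting to find one for the functions $f_k$.

It is also open whether the loss can be made polylogarithmic for randomized or quantum algorithms. The adversary of section \ref{sec:lower} relies on the fact that binary AND-OR trees are evasive, and randomized algorithms evaluate such trees polynomially faster. Finally, Theorem \ref{th:quantum} concerns queries only, and we do not prove its analogue for quantum communication.

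\appendix

\section{Proof of the technical lemma}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:code}]
We decode a string in $j+1$ stages. Initially, all $m$ coordinates of the output are unassigned. In each stage, we read $\lceil\log M\rceil$ bits and interpret them as an element $p\in[M]$, through a fixed surjection. We then read one bit for each unassigned coordinate, and we assign $p$ to those coordinates whose bit is 1. Unused bits at the end are ignored. If the string runs out, or some coordinate is never assigned, we output $(1,\ldots,1)$.

Let $Z_1,\ldots,Z_m$ be given. In each stage, by averaging, some $p$ belongs to $Z_i$ for at least half of the unassigned coordinates $i$. We write down this $p$ and mark those coordinates. After $c$ stages, at most $m/2^c$ coordinates are unassigned, so none remain after $j+1$ stages. The total number of bits is at most
\[ (j+1)\lceil\log M\rceil+m+\frac m2+\cdots+1<(j+1)\lceil\log M\rceil+2m. \]
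After padding with zeros, the string decodes to an element of $Z_1\times\cdots\times Z_m$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:cell} and \ref{lem:round}}\label{app:quantum}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
There are $2^t=N^{O(1)}$ cells and $C(h)\leq N$, so $g_h$ has $N^{O(1)}$ variables. A cell, together with the variables that it lists, consists of at most $w$ variables.

{\bf Part 1.}
Choose $\ell\in\BC^t$, a content for cell $\ell$, and values for the listed variables that form an $\ell_i$-certificate for every $i$. These choices define a subcube of length at most $w$. On this subcube, the address is $\ell$ and $g_h$ equals the chosen data bit. An input with $g_h\neq\bot$ lies in exactly one such subcube, because its address determines $\ell$ and the input then determines the other choices.

{\bf Parts 2 and 3.}
Take an optimal subcube partition for $h$. For each $i$, fix the subcube that contains $x^{(i)}$. This determines the address $\ell$. Then fix cell $\ell$ and the variables that it lists. This partitions all inputs into subcubes of length at most $tD^{sc}(h)+w$, and $g_h$ is constant on each of them. Keeping those with value $\bot$ proves part 2. If we use ordinary certificates of $h$ in the first step, we get a cover by subcubes of length at most $tC(h)+w\leq 2w$, which proves part 3.

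{\bf Part 4.}
We adapt the argument of \cite{ABK}, which combines the hybrid method with a direct product theorem. Let $\mathcal A$ compute $g_h^*$ with $K$ queries. If $K\geq N$, then $K\geq Q(h)$ and we are done. So assume that $K<N$.

Fix $x=(x^{(1)},\ldots,x^{(t)})$, with address $\ell$. Let $z$ be the input that consists of $x$ and all-zero cells. For $b\in\BC$, obtain $z^b$ from $z$ by writing correct certificates and the data bit $b$ into cell $\ell$. Then $g_h^*(z^b)=b$. The probabilities that $\mathcal A$ outputs 1 on $z^0$ and on $z^1$ differ by at least $1/3$. Hence, its final states on these inputs are at Euclidean distance at least $1/3$.

Let $q_i$ be the probability that measuring the $i$th query of $\mathcal A$ on $z$ gives a variable of cell $\ell$. We apply Theorem \ref{th:tools}(d) to the pairs $z,z^0$ and $z,z^1$. By the triangle inequality, $4\sum_i\sqrt{q_i}\geq1/3$. By the Cauchy--Schwarz inequality,
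\[ \frac1K\sum_{i=1}^K q_i\geq\frac1{K^2}\Big(\sum_{i=1}^K\sqrt{q_i}\Big)^2\geq\frac1{144K^2}\geq\left(\frac34\right)^{t/2}. \]
Now consider the following algorithm with input $x$. It picks $i\in[K]$ uniformly, simulates $\mathcal A$ on $z$, and measures the $i$th query. If the outcome lies in a cell, it outputs the index of that cell. It makes at most $K$ queries and, for every $x$, outputs $(h(x^{(1)}),\ldots,h(x^{(t)}))$ with probability at least $(3/4)^{t/2}$. Theorem \ref{th:tools}(c) gives $K\geq\gamma tQ(h)\geq\gamma Q(h)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $d=\lceil r\log n\rceil$, and let $t$ and $w$ be as in Lemma \ref{lem:cell}. We define two Boolean functions $F$ and $G$ and take $h'=G\circ F^{2nd}$.

{\bf The inner function.}
The input of $F$ consists of $nd$ inputs to $g_h$. We set $F=1$ if no copy of $g_h$ outputs $\bot$ and the $nd$ output bits form a 0-input of $\SUM_{n,r}$. Otherwise, $F=0$.

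To partition the inputs, we use Lemma \ref{lem:cell}. If no copy outputs $\bot$, we fix a subcube from part 1 for every copy. If the first copy that outputs $\bot$ is the $i$th one, we fix subcubes from part 1 for copies $1,\ldots,i-1$ and a subcube from part 2 for copy $i$. The function $F$ is constant on all these subcubes, so
\[ D^{sc}(F)\leq ndw+tD^{sc}(h),\qquad C_1(F)\leq ndw. \]
To certify $F=0$, we certify either one output $\bot$ or the $rd$ bits of $r$ numbers with sum 0. Hence,
\[ C_0(F)\leq\max\{2w,rdw\}=rdw. \]
On the inputs where no copy outputs $\bot$, the function $F$ is the negation of $\SUM_{n,r}\circ(g_h^*)^{nd}$. By Theorem \ref{th:tools}(a),(b) and part 4 of Lemma \ref{lem:cell},
\[ Q(F)=\Omega\big(n^{r/(r+1)}Q(h)\big). \]

{\bf The outer function.}
$G$ is a variant of the Block $k$-sum function of \cite{ABK}, which plays the same role in \cite{Kot}. Its $2nd$ bits are arranged in $n$ groups of $d$ pairs. The pair $01$ encodes the bit 0, and the pair $10$ encodes the bit 1. A group is {\em complete} if each of its pairs is $01$ or $10$, and it then encodes a $d$-bit number. We set $G=1$ if no pair is $11$ and some $r$ complete groups encode numbers with sum 0 modulo $2^d$. Otherwise, $G=0$.

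On the inputs where all groups are complete, $G$ is $\SUM_{n,r}$ with every bit written as a pair. So $Q(G)=\Omega(n^{r/(r+1)})$.

Every input of $G$ has a certificate that fixes at most $rd$ variables to 1. There are three cases.
\begin{enumerate}
\item If some pair is $11$, this pair is a 0-certificate.
\item If $G=1$, we fix all zeros of the input, which excludes the pair $11$. We also fix the $rd$ ones in $r$ complete groups with sum 0.
\item If $G=0$ and no pair is $11$, we fix all zeros of the input. Any consistent input is obtained by changing some ones to zeros. This creates no new complete group, and a group that stays complete keeps its number. So $G$ remains 0.
\end{enumerate}

{\bf The composition.}
Replacing each fixed variable in such a certificate by a certificate of $F$, we get
\[ C(h')\leq 2nd\,C_0(F)+rd\,C_1(F)\leq 3rnd^2w. \]
Taking the product of optimal partitions for all copies of $F$, we get
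\[ D^{sc}(h')\leq 2nd\,D^{sc}(F)\leq 2n^2d^2w+2ndt\,D^{sc}(h). \]
Since $d=O(\log n)$, $t=O(\log N)$ and $w=O(C(h)\log^2N)$, these inequalities prove parts 1 and 2. By Theorem \ref{th:tools}(a),
\[ Q(h')=\Omega(Q(G)Q(F))=\Omega\big(n^{2r/(r+1)}Q(h)\big), \]
which proves part 3 and shows that $h'$ is non-constant. Finally, $h'$ has $2n^2d^2\cdot N^{O(1)}=(nN)^{O(1)}$ variables.
\end{proof}

\end{document}
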